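\documentclass[12pt,a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}

\begin{document}

\begin{frontmatter}
\title{A short proof of the normal limit theorem\\ for Eulerian recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hwang, Chern and Duh that the
coefficients of the functions defined by
\[
    P_n(v)=(\alpha(v)n+\gamma(v))P_{n-1}(v)+\beta(v)(1-v)P_{n-1}'(v)
    \qquad(n\ge1)
\]
are asymptotically normal, with convergence of all moments. After the moment
generating function is divided by an explicit Gaussian factor, the Taylor
coefficients of the quotient are controlled by one convergent infinite product.
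The mean, the variance and the higher moments then come out together. No
recurrence has to be solved, and there is no induction on the order of the
moments. We also treat the case $\alpha(1)=0$, which the statement of the
theorem allows and the original proof leaves out.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The Eulerian polynomials, which count permutations by descents, are generated
from $P_0(v)=1$ by
\[
    P_n(v)=(vn+1-v)P_{n-1}(v)+v(1-v)P_{n-1}'(v)\qquad(n\ge1).
\]
Their coefficients are asymptotically normal with mean $\sim\frac12n$ and
variance $\sim\frac1{12}n$. Hwang, Chern and Duh \cite{HCD} showed that this
behavior is typical of the \emph{Eulerian recurrence}
\begin{align}\label{rec}
    P_n(v)=(\alpha(v)n+\gamma(v))P_{n-1}(v)+\beta(v)(1-v)P_{n-1}'(v)
    \qquad(n\ge1).
\end{align}
Their central limit theorem \cite[Theorem 1]{HCD} is restated below as
Theorem~\ref{thm}. It asks only for analyticity, nonnegative coefficients and
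two inequalities at $v=1$, and it covers hundreds of sequences in the
literature.

Special cases can be reached in several ways; see Table~\ref{tab}, and
\cite{Hitczenko} for related limit laws. The first three approaches in the table
need structure that the hypotheses of Theorem~\ref{thm} do not supply. The only
earlier proof of the full theorem known to us is the one in \cite{HCD}.

\begin{table}[!ht]
\centering
\begin{tabular}{lll}
Approach & Additional input & References\\ \hline
Real-rootedness & location of the zeros & \cite{CKSS,HL}\\
Complex-analytic & singularities of a generating function & \cite{Bender,HCD}\\
Martingales & an underlying Markov chain & \cite{Janson,Ozdemir}\\
Method of moments & none & \cite{BP,HCD,Mann}\\ \hline
\end{tabular}
\caption{Approaches to asymptotic normality for recurrences of the form
\eqref{rec}.}\label{tab}
\end{table}

That proof has four stages. The recurrence for the mean is solved exactly, and
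the increments of the mean are estimated. A recurrence for the central moments
is derived, and an asymptotic transfer for it is obtained from an explicit
solution in Gamma functions. The variance is computed. Finally the higher
moments are found by induction, with even and odd orders treated separately.

We replace these stages by one Taylor expansion (Lemma~\ref{lmm-rec}) and one
upper bound (Lemma~\ref{lmm-bound}). Instead of computing the Gaussian moments,
we divide them out at the start. All that remains is to show that the quotient
is close to $1$, and crude estimates suffice for that.

Dividing by a Gaussian factor is an old device. It underlies Edgeworth
expansions and mod-Gaussian convergence \cite{JKN}, and is akin to the
quasi-powers framework \cite{Bender,Hwang98}. The closest precedent for our
argument is the refined method of moments of Hwang \cite{Hwang03}, developed for
search trees; see also \cite{BHT}. There too the Taylor coefficients of such a
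quotient are bounded, and the threshold exponent $\frac13$ appears. In that
method the factor is built from the exact mean and variance, which are analyzed
first, and the coefficients are estimated by induction on their order, with
Berry--Esseen bounds as the goal. Here the factor is written down in advance, and
the coefficients are estimated simultaneously. Like \cite{HCD}, and like
Pouyanne's treatment of urns \cite{Pouyanne}, we rely on the triangular action
of the recurrence on moments.

Section~\ref{sec-clt} contains the proof when $\alpha(1)>0$, the standing
assumption of the proof in \cite{HCD}. Section~\ref{sec-zero} settles
$\alpha(1)=0$. Section~\ref{sec-ext} collects a few complements, on which the
proof does not depend.

\medskip
\noindent\textbf{Notations.} As in \cite{HCD}, the letters $\alpha,\beta,\gamma$
without an argument stand for $\alpha(1),\beta(1),\gamma(1)$. The symbol $O(s^k)$
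denotes a power series divisible by $s^k$. In estimates for large $n$, implied
constants may depend on the data of \eqref{rec} and on the order of the
coefficients considered. References to sections of \cite{HCD} follow the arXiv
version.

\section{A normal limit theorem}\label{sec-clt}

When $P_n$ is nonzero and has nonnegative Taylor coefficients, let $X_n$ be the
random variable with
\[
    \mathbb{P}(X_n=k)=\frac{[v^k]P_n(v)}{P_n(1)}\qquad(k\ge0).
\]

\begin{thm}[Asymptotic normality of $X_n$ \cite{HCD}]\label{thm}
Let $P_0(v),\alpha(v),\beta(v),\gamma(v)$ be analytic in $|v|\le1$, and suppose
that every $P_n$ given by \eqref{rec} is nonzero and has nonnegative Taylor
coefficients. Suppose also that $\alpha+2\beta>0$ and $\sigma^2>0$, where
\begin{align}\label{mu-sigma}
    \mu:=\frac{\alpha'(1)}{\alpha+\beta},\qquad
    \sigma^2:=\mu+\frac{\alpha''(1)-2\mu\beta'(1)-\alpha\mu^2}{\alpha+2\beta}.
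\end{align}
Then $\E(X_n)\sim\mu n$, $\V(X_n)\sim\sigma^2n$, and
\[
    \sup_{x\in\mathbb{R}}\left|\mathbb{P}\left(
    \frac{X_n-\mu n}{\sigma\sqrt n}\le x\right)-\Phi(x)\right|\to0,
\]
where $\Phi$ is the standard normal distribution function. All moments of
$(X_n-\mu n)/(\sigma\sqrt n)$ and of $(X_n-\E(X_n))/(\sigma\sqrt n)$ converge to
those of $\Phi$.
\end{thm}

Setting $v=1$ in \eqref{rec} gives $P_n(1)=(\alpha n+\gamma)P_{n-1}(1)$. Thus
$\alpha n+\gamma>0$ for all $n\ge1$. In particular $\alpha\ge0$, and hence
$\alpha+\beta>0$.

The only result we quote is the Fr\'echet--Shohat theorem \cite{FS}: \emph{if
every moment of $Z_n$ converges to the corresponding moment of a law that is
determined by its moments, such as a normal law, then $Z_n$ converges in
distribution to that law.}

\subsection{Recurrence relation for the Gaussian quotient}

Put
\[
    q(s):=\mu s+\tfrac12\sigma^2s^2,\qquad b(s):=\beta(e^s)(1-e^{-s}),
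\]
and define
\[
    G_n(s):=e^{-nq(s)}\,\E\bigl(e^{sX_n}\bigr)=\sum_{m\ge0}g_{n,m}s^m,
    \qquad g_{n,0}=1.
\]
At $v=e^s$ the operator $\beta(v)(1-v)\frac{d}{dv}$ becomes
$-b(s)\frac{d}{ds}$. Substituting $P_n(e^s)=P_n(1)e^{nq(s)}G_n(s)$ into
\eqref{rec} therefore gives
\begin{align}\label{G-raw}
    (\alpha n+\gamma)\,e^{q}\,G_n
    =\Bigl(n\bigl(\alpha(e^s)-bq'\bigr)+\gamma(e^s)+bq'\Bigr)G_{n-1}-b\,G_{n-1}'.
\end{align}
The constants \eqref{mu-sigma} are exactly those for which the terms of order
$n$ on the two sides balance up to $O(s^3)$.

\begin{lmm}\label{lmm-rec}
We have
\begin{align}\label{key}
    \alpha(e^s)-b(s)q'(s)=\alpha e^{q(s)}+O(s^3).
\end{align}
Consequently there are power series $A,B,C$ in $s$, independent of $n$, such that
\begin{align}\label{G-rec}
    (\alpha n+\gamma)G_n
    =\bigl(\alpha n+\gamma+ns^3A+sC\bigr)G_{n-1}-\bigl(\beta s+s^2B\bigr)G_{n-1}'.
\end{align}
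\end{lmm}

\begin{proof}
Modulo $s^3$,
\begin{align*}
    \alpha(e^s)&=\alpha+\alpha'(1)s+\tfrac12\bigl(\alpha'(1)+\alpha''(1)\bigr)s^2,\\
    b(s)q'(s)&=\beta\mu s+\tfrac12\bigl(2\beta\sigma^2+2\mu\beta'(1)-\beta\mu\bigr)s^2,\\
    \alpha e^{q(s)}&=\alpha+\alpha\mu s+\tfrac12\alpha\bigl(\sigma^2+\mu^2\bigr)s^2.
\end{align*}
So \eqref{key} amounts to the two equations
\[
    (\alpha+\beta)\mu=\alpha'(1),\qquad
    (\alpha+2\beta)\sigma^2=\alpha'(1)+\beta\mu+\alpha''(1)-2\mu\beta'(1)-\alpha\mu^2,
\]
and these are \eqref{mu-sigma}. Dividing \eqref{G-raw} by $e^{q}$ now gives
\eqref{G-rec}.
\end{proof}

\subsection{Growth of the coefficients}

Assume $\alpha>0$. The condition $\alpha+2\beta>0$ says precisely that we can fix
a number $c$ with
\begin{align}\label{c}
    \max\Bigl\{\frac13,\,-\frac\beta\alpha\Bigr\}<c<\frac12.
\end{align}

\begin{lmm}\label{lmm-bound}
For each $m\ge0$, we have $g_{n,m}=O(n^{cm})$.
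\end{lmm}

\begin{proof}
Fix $K$, and let $u_n:=\max_{0\le m\le K}|g_{n,m}|\,n^{-cm}$ for $n\ge1$. For
$m\le K$, the coefficient of $s^m$ in \eqref{G-rec} gives
\[
    g_{n,m}=\Bigl(1-\frac{m\beta}{\alpha n+\gamma}\Bigr)g_{n-1,m}
    +O\biggl(\sum_{j\le m-3}|g_{n-1,j}|+\frac1n\sum_{j\le m-1}|g_{n-1,j}|\biggr).
\]
For $n\ge2$, insert $|g_{n-1,j}|\le(n-1)^{cj}u_{n-1}$ and divide by $n^{cm}$:
\[
    \frac{|g_{n,m}|}{n^{cm}}\le
    \biggl(\Bigl|1-\frac{m\beta}{\alpha n+\gamma}\Bigr|\Bigl(1-\frac1n\Bigr)^{cm}
    +O\bigl(n^{-3c}+n^{-1-c}\bigr)\biggr)u_{n-1}.
\]
The first term in the large parentheses equals
$1-\frac mn\bigl(c+\frac\beta\alpha\bigr)+O(n^{-2})$, which is at most
$1+O(n^{-2})$ by \eqref{c}. Since $3c<1+c<2$, it follows that
\[
    u_n\le\bigl(1+O(n^{-3c})\bigr)u_{n-1}.
\]
As $3c>1$, the product of these factors converges, and $u_n$ is bounded.
\end{proof}

\subsection{Asymptotics of all moments}\label{ss-end}

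Let $Z_n:=(X_n-\mu n)/\sqrt n$. By the definition of $G_n$,
\[
    \E\bigl(e^{tZ_n}\bigr)=e^{\frac12\sigma^2t^2}
    \biggl(1+\sum_{m\ge1}\frac{g_{n,m}}{n^{m/2}}\,t^m\biggr).
\]
Every coefficient in the sum tends to $0$, by Lemma~\ref{lmm-bound} and
$c<\frac12$. Hence, for each $m$,
\[
    \E(Z_n^m)\to m!\,[t^m]e^{\frac12\sigma^2t^2},
\]
which is the $m$th moment of the centered normal law with variance $\sigma^2$.
The Fr\'echet--Shohat theorem gives convergence in distribution, and this is
uniform in $x$ because $\Phi$ is continuous.

The cases $m=1,2$ give $\E(X_n)=\mu n+o(\sqrt n)$ and $\V(X_n)\sim\sigma^2n$.
Here $\mu>0$, since otherwise $Z_n\ge0$ could not have this limit law. Finally
$\E(Z_n)\to0$, so by the binomial theorem the moments of $Z_n-\E(Z_n)$ have the
same limits as those of $Z_n$. This proves Theorem~\ref{thm} for $\alpha>0$.
\qed

\section{The degenerate case: $\alpha=0$}\label{sec-zero}

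This case is not treated in \cite{HCD}, but it does occur. For instance,
$P_n(v)=(1+v)^n$ satisfies \eqref{rec} with $\alpha(v)=v-1$, $\beta(v)=1+v$ and
$\gamma(v)=2$, and \eqref{mu-sigma} gives
$(\mu,\sigma^2)=\bigl(\frac12,\frac14\bigr)$. Section~\ref{ss-end} used only the
bound $g_{n,m}=o(n^{m/2})$ for $m\ge1$, so the next lemma completes the proof of
Theorem~\ref{thm}.

\begin{lmm}\label{lmm-zero}
If $\alpha=0$, then $g_{n,m}=O(n^{m/3})$ for each $m\ge0$.
\end{lmm}

\begin{proof}
Now $\beta,\gamma>0$. Since $b$ has a simple zero at $s=0$, where $\alpha(e^s)$
also vanishes, there is a power series $r$ with $r(0)=0$ and $br'=\alpha(e^s)$.
By \eqref{key}, $r-q=O(s^3)$. Write
\[
    H_n(s):=e^{-nr(s)}\,\E\bigl(e^{sX_n}\bigr)=\sum_{m\ge0}h_{n,m}s^m.
\]
Then $G_n=e^{n(r-q)}H_n$ and $[s^m]e^{n(r-q)}=O(n^{m/3})$. It is therefore enough
to show that $h_{n,m}$ is bounded in $n$ for each $m$.

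The derivation of \eqref{G-raw} applies with $r$ in place of $q$, and gives
\[
    \gamma e^{r}H_n=\bigl(\gamma(e^s)+br'\bigr)H_{n-1}-bH_{n-1}'.
\]
Thus each step multiplies the vector $(h_{n,0},\dots,h_{n,m})$ by a fixed
triangular matrix. Its diagonal entries $\lambda_j=1-j\beta/\gamma$ are distinct
and at most $1$. Hence $h_{n,m}$ is a linear combination of
$\lambda_0^n,\dots,\lambda_m^n$.

Suppose that $h_{n,m}$ is unbounded for some $m$, and take the least such $m$.
Then $h_{n,m}\sim d\lambda^n$ with $d\ne0$ and $\lambda<-1$. But then
\[
    \frac{\E(X_n^m)}{m!}=[s^m]\,e^{nr}H_n=h_{n,m}+O(n^m)
\]
is negative for infinitely many $n$, which contradicts $X_n\ge0$.
\end{proof}

\section{Extensions and remarks}\label{sec-ext}

\subsection{Weaker regularity}

Suppose that $P_0(v),\alpha(v),\beta(v),\gamma(v)$ are analytic only in $|v|<1$,
and that all their derivatives have finite limits as $v\to1^-$. By \eqref{rec},
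the same is true of every $P_n$. By monotone convergence,
$P_n^{(m)}(1^-)/P_n(1^-)$ is the $m$th factorial moment of $X_n$. All identities
above then hold between formal power series, and we have used them in no other
sense. So the proof also gives the extension needed in \cite[\S4.5.5]{HCD}.

\subsection{Recurrences depending on parity}

Let $\alpha>0$, and replace $\gamma(v)$ by functions $\gamma_n(v)$ such that
$\gamma_n^{(j)}(1)$ is bounded in $n$ for each $j\ge0$. In \eqref{G-rec}, the
constant $\gamma$ and the coefficients of $C$ now depend on $n$, but they remain
bounded. The proof of Lemma~\ref{lmm-bound} is unchanged, and so is the
conclusion of Theorem~\ref{thm}. This covers the sequence A244312 of
\cite[\S4.5.1]{HCD}, for which $\alpha(v)=\beta(v)=v$ and $\gamma_n(v)$
alternates between $-1$ and $-v$.

\subsection{The odd central moments}

The induction in \cite[\S2.4]{HCD} passes through the estimate
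$\E(X_n-\E(X_n))^{2\ell+1}=O(n^\ell)$. This is stronger than the bound
$o(n^{\ell+1/2})$ that the theorem requires and that we obtain. The stronger
estimate can in fact fail under the hypotheses of the theorem. Take $P_0(v)=1$
and
\[
    P_n(v)=(7+3v)\,nP_{n-1}(v)-4v(1-v)P_{n-1}'(v)\qquad(n\ge1),
\]
for which $\alpha+2\beta=2$ and $(\mu,\sigma^2)=\bigl(\frac12,\frac54\bigr)$.
The coefficients are nonnegative, because $S_n:=2X_n-n-1$ is distributed as the
walk that starts at $-1$ and whose $n$th step is $\pm1$ with probabilities
$\frac12\pm\frac{S_{n-1}}{5n}$. This is an elephant random walk; see \cite{HOT}
for rates of moment convergence of such walks. With
$\pi_j:=\prod_{1\le i\le n}\bigl(1+\frac{2j}{5i}\bigr)$, induction on $n$ gives
\[
    \E(S_n)=-\pi_1,\qquad \E(S_n^2)=5(n+1)-4\pi_2,\qquad
    \E(S_n^3)=21\pi_3-(15n+22)\pi_1.
\]
Since $\pi_j\sim n^{2j/5}/\Gamma\bigl(1+\frac{2j}5\bigr)$, we find
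\[
    8\,\E\bigl(X_n-\E(X_n)\bigr)^3=21\pi_3-12\pi_1\pi_2-2\pi_1^3-7\pi_1
    \sim\kappa\,n^{6/5},
\]
where
\[
    \kappa=\frac{21}{\Gamma(\frac{11}5)}
    -\frac{12}{\Gamma(\frac75)\Gamma(\frac95)}-\frac2{\Gamma(\frac75)^3}
    \approx1.675.
\]
The third central moment is therefore not $O(n)$.

\section{Conclusions}

The proof accounts for each ingredient of Theorem~\ref{thm}. The factor $1-v$
makes the recurrence triangular on Taylor coefficients at $s=0$. The constants
$\mu$ and $\sigma^2$ are forced by \eqref{key}, in which neither $\gamma(v)$ nor
$P_0(v)$ appears. The inequality $\alpha+2\beta>0$ leaves room for the exponent
$c$ in \eqref{c}. Like the original theorem, the argument gives no Berry--Esseen
bound; by the method of \cite{Hwang03}, such a bound would call for estimates on
$g_{n,m}$ that are uniform in $m$.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BP}
A.~Bagchi and A.~K. Pal.
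Asymptotic normality in the generalized P\'olya--Eggenberger urn model, with an
application to computer data structures.
\emph{SIAM J. Algebraic Discrete Methods}, 6(3):394--405, 1985.

\bibitem{BHT}
Z.-D. Bai, H.-K. Hwang, and T.-H. Tsai.
Berry--Esseen bounds for the number of maxima in planar regions.
\emph{Electron. J. Probab.}, 8, Paper 9, 2003.

\bibitem{Bender}
E.~A. Bender.
Central and local limit theorems applied to asymptotic enumeration.
\emph{J. Combin. Theory Ser. A}, 15:91--111, 1973.

\bibitem{CKSS}
L.~Carlitz, D.~C. Kurtz, R.~Scoville, and O.~P. Stackelberg.
Asymptotic properties of Eulerian numbers.
\emph{Z. Wahrsch. Verw. Gebiete}, 23:47--54, 1972.

\bibitem{FS}
M.~Fr\'echet and J.~Shohat.
A proof of the generalized second-limit theorem in the theory of probability.
\emph{Trans. Amer. Math. Soc.}, 33(2):533--543, 1931.

\bibitem{HOT}
M.~Hayashi, S.~Oshiro, and M.~Takei.
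Rate of moment convergence in the central limit theorem for the elephant random
walk. arXiv:2205.00651, 2022.

\bibitem{Hitczenko}
P.~Hitczenko.
On limiting distributions of Graham, Knuth, Patashnik recurrences.
arXiv:2502.13382, 2025.

\bibitem{HL}
P.~Hitczenko and A.~Lohss.
Probabilistic consequences of some polynomial recurrences.
\emph{Random Structures Algorithms}, 53(4):652--666, 2018.

\bibitem{Hwang98}
H.-K. Hwang.
On convergence rates in the central limit theorems for combinatorial structures.
\emph{European J. Combin.}, 19(3):329--343, 1998.

\bibitem{Hwang03}
H.-K. Hwang.
Second phase changes in random $m$-ary search trees and generalized quicksort:
convergence rates.
\emph{Ann. Probab.}, 31(2):609--629, 2003.

\bibitem{HCD}
H.-K. Hwang, H.-H. Chern, and G.-H. Duh.
An asymptotic distribution theory for Eulerian recurrences with applications.
\emph{Adv. in Appl. Math.}, 112:101960, 2020. arXiv:1807.01412.

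\bibitem{JKN}
J.~Jacod, E.~Kowalski, and A.~Nikeghbali.
Mod-Gaussian convergence: new limit theorems in probability and number theory.
\emph{Forum Math.}, 23(4):835--873, 2011.

\bibitem{Janson}
S.~Janson.
Moments of balanced P\'olya urns. arXiv:2505.14198, 2025.

\bibitem{Mann}
H.~B. Mann.
On a test for randomness based on signs of differences.
\emph{Ann. Math. Statist.}, 16:193--199, 1945.

\bibitem{Ozdemir}
A.~\"Ozdemir.
Martingales and descent statistics. arXiv:1901.01719, 2019.

\bibitem{Pouyanne}
N.~Pouyanne.
An algebraic approach to P\'olya processes.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44(2):293--323, 2008.

\end{thebibliography}

\end{document}
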